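\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ocal}{\mathcal{O}}
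\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\sbar}{\bar s}
\newcommand{\tbar}{\bar t}
\newcommand{\Kbar}{\bar K}
\newcommand{\Fbar}{\bar F}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{(#1)}\ }

\begin{document}

\title{Sphericity and Weight Lattices in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
Flat families of varieties with an action of a reductive group are studied over an arbitrary base scheme. It is shown that complexity and rank are locally constant. In particular sphericity is an open and closed condition, whether or not the family is homogeneous. For separated families with integral fibers the weight lattice itself is shown to be locally constant away from the prime $2$. At the prime $2$ it can grow by an index dividing $2^r$, where $r$ is the rank, and this bound is attained for every $r$.

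%==================================================================

\section*{Introduction}

Let $G$ be a reductive group with Borel subgroup $B$. Three basic invariants of a $G$-variety $X$ over an algebraically closed field are its complexity $c(X)$ (the codimension of a generic $B$-orbit), its weight lattice $\Lambda(X)$ (the group of weights of rational $B$-eigenfunctions), and the parabolic subgroup $P(X)$ that stabilizes all $B$-stable divisors. The rank of $\Lambda(X)$ is called the rank of $X$. Spherical varieties are the normal separated $G$-varieties of complexity $0$.

Now let $G$ be a reductive group scheme over a scheme $S$ and let $X$ be an algebraic space of finite presentation over $S$ with a $G$-action. Wedhorn \cite{We} proved that for flat $X$ with normal geometric fibers sphericity is an open and constructible condition on $S$. He proved that it is also closed if $X = G/H$ for a flat closed subgroup scheme $H$. Our first result removes the homogeneity assumption and applies to any complexity (Theorem~\ref{ThmComplexity} and Corollaries~\ref{CorSpherical} and~\ref{CorSubgroup}).

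\begin{introtheorem}\label{IntroA}
\begin{enumerate}
\item Let $X$ be universally open over $S$ (for instance flat) with geometrically irreducible fibers. Then $c(X_{\sbar})$, $P(X_{\sbar})$ and $\Lambda(X_{\sbar})_{\QQ}$ are locally constant in $s \in S$. In particular the existence of a dense Borel orbit is an open and closed condition on $S$.
\item Let $H$ be a finitely presented subgroup scheme of $G$, not necessarily flat, whose fiber dimension is locally constant. Then $c(G_{\sbar}/H_{\sbar})$ is locally constant.
\end{enumerate}
\end{introtheorem}

The main result concerns the lattice itself rather than its span (Theorem~\ref{ThmLattice} and Example~\ref{ExSharp}).

\begin{introtheorem}\label{IntroB}
Let $X$ be flat and separated over $S$ with geometrically integral fibers, and let $s \in S$ be a specialization of $t \in S$. Then $\Lambda(X_{\tbar}) \subseteq \Lambda(X_{\sbar})$.
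\begin{enumerate}
\item If $\kappa(s)$ has characteristic $\neq 2$, the two lattices are equal. The weight lattice is locally constant on $S[1/2]$.
\item If $\kappa(s)$ has characteristic $2$, the index divides $2^r$, where $r$ is the common rank. For every $r$ there is a smooth affine spherical space over $\ZZ$ of rank $r$ for which the index is $2^r$.
\end{enumerate}
\end{introtheorem}

No tameness assumption is made: stabilizers may be non-reduced, and the residue characteristic may be a bad prime for $G$. Away from $2$ we deduce two stronger statements. Over a complete discrete valuation ring with algebraically closed residue field, every rational eigenfunction on the special fiber lifts to the generic fiber (Theorem~\ref{ThmLift}). Over an arbitrary, possibly non-reduced, base the open Borel orbit of a spherical space is, modulo the unipotent radical of $B$, a torsor under the torus with character group $\Lambda$ (Theorem~\ref{ThmTorsor}). In Theorem~\ref{IntroB}~(2) we bound only the order of the quotient. We do not know whether the quotient is always killed by $2$.

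The closedness statement in \cite{We} rests on a theorem of Knop and R\"ohrle for homogeneous spaces over Dedekind rings (\cite[Theorem~3.4]{KR1}). They embed the family equivariantly into a projective space and use Seshadri's geometric reductivity to lift a \emph{power} of an eigenfunction. For homogeneous spaces over $\ZZ$ this compares the weight lattices after inverting the residue characteristic; see \cite[\S4]{KR1} and \cite[Lemma~3.7]{KnRoots}, and \cite[\S2]{KR2} for a recent use with rational coefficients. That method applies to other equivariantly embedded families, but it gives no control of the $p$-part of the index, which is the subject of Theorem~\ref{IntroB}. In characteristic $0$, Theorem~\ref{IntroA}~(2) corresponds to the constancy of the complexity along sheets (Arzhantsev \cite{Ar}, see also \cite[\S7]{Ti}). For rigidity of families of complete homogeneous varieties see \cite[\S7]{BMS}.

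Our main external input is Knop's description of generic orbits over a field (Proposition~\ref{Knop}). For Theorem~\ref{IntroB} we transport $B$-stable divisors to the flag variety and take their degrees on projective lines. This idea is due to Knop, who applies it in \cite[\S2]{KnLoc} to spherical varieties and simple roots. We combine it with a contraction of the generic stabilizer by cocharacters, in the manner of a Gr\"obner degeneration. A jump of the lattice in characteristic $p$ then produces a root $\beta$ and a power $q$ of $p$ such that $pq$ divides $\langle q\beta,\beta^\vee\rangle = 2q$.

\tableofcontents

\bigskip

\noindent\textbf{Notation}

\smallskip
\noindent\textit{Algebraic Spaces}.
Algebraic spaces are quasi-separated. We write $X_{\sbar}$ for the geometric fiber of $X \to S$ at $s$. Stabilizers, kernels and intersections are scheme theoretic, and quotients are fppf quotients. The stabilizer of $x$ in a group $H$ is denoted by $H_x$.

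\smallskip
\noindent\textit{Reductive Groups}.
The statements above are \'etale local on $S$, and local constancy of $\Lambda$ and $P$ is meant on an \'etale covering that splits $G$. Hence from now on $G$ is split, and we regard it as a group over $\ZZ$. We fix opposite Borel subgroups $B = TU$ and $B^- = TU^-$. The roots of $U$ form the set $\Phi^+$, with simple roots $\Delta$. We have root subgroups $U_\beta \cong \GG_a$, reflections $s_\beta$, and minimal parabolic subgroups $P_\alpha \supset B$ for $\alpha \in \Delta$. A cocharacter $\rho$ of $T$ is \emph{strictly dominant} if $\langle\beta,\rho\rangle > 0$ for all $\beta \in \Phi^+$.

\smallskip
\noindent\textit{Varieties}.
A \emph{$G$-variety} is an integral algebraic space of finite type over an algebraically closed field with a $G$-action. It need not be normal or separated. The invariants of an irreducible $G$-space are those of its reduced subspace.

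\smallskip
\noindent\textit{Valuation Rings}.
The letter $R$ always denotes a complete discrete valuation ring with uniformizer $\pi$, field of fractions $K$, and algebraically closed residue field $k$. Every specialization in a noetherian scheme is realized by a morphism from some $\Spec R$.

%------------------------------------------------------------------

\section{Invariants of $G$-varieties}

Let $X$ be a $G$-variety. If $E \subseteq X$ is closed and $B$-stable, then $P_\alpha E$ is closed because $P_\alpha/B$ is proper. The same holds for $G$-spaces over any base.

\begin{definition}
An \emph{eigenfunction} of weight $\chi \in X^*(T)$ is a rational function $f \neq 0$ on $X$ with $f(b^{-1}x) = \chi(b)f(x)$ for $b \in B$. The weights form the lattice $\Lambda(X)$, of rank $\rk(X)$. We set
\[
A(X) := \bigcap_{\chi \in \Lambda(X)} \ker(\chi) \subseteq T.
\]
Let $I(X)$ be the set of $\alpha \in \Delta$ such that $P_\alpha E \neq X$ for all closed $B$-stable $E \subsetneq X$. Equivalently, $P_\alpha$ stabilizes every $B$-stable prime divisor. Let $P(X) \supseteq B$ be the parabolic subgroup whose Levi subgroup has the simple roots $I(X)$.
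\end{definition}

These invariants do not change if $X$ is replaced by a dense $G$-stable open subspace. We view $A(X)$ and $P(X)$ as groups over $\ZZ$.

Let $\Omega$ be an algebraically closed extension of the base field. We call $x \in X(\Omega)$ \emph{general} if the orbit morphism $B_\Omega \to X$ is dominant. A general point lies in every non-empty $B$-stable open subspace. After enlarging $\Omega$ it is $B$-conjugate to a geometric generic point. The complexity is given by
\begin{equation}\label{EqC}
c(X) = \dim X - \dim B + \dim B_x \qquad (x \text{ general}).
\end{equation}

\begin{remark}\label{Gerbe}
Let $B$ act on an algebraic space $W$ of finite type over a field or over $R$, and suppose that the universal stabilizer $\mathcal{S} \to W$ is flat. Then $Y = W/B$ is an algebraic space, $W \to Y$ is faithfully flat of finite presentation, and $W \times_Y W = (B \times W)/\mathcal{S}$. The stack $[W/B]$ is a gerbe over $Y$ (\cite[Tag~06QJ]{St}).

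In any $B$-space the largest open subspace over which the stabilizer is flat is $B$-stable. It is dense if the space is reduced.
\end{remark}

\begin{lemma}\label{Weights}
Let $X$ be a geometrically integral $G$-space of finite type over a field $F$ and let $x$ be a general point of $X_{\Fbar}$. A character $\chi$ lies in $\Lambda(X_{\Fbar})$ if and only if it is trivial on $B_x$. In this case there is an eigenfunction of weight $\chi$ defined over $F$.
\end{lemma}

\begin{proof}
An eigenfunction is a unit at $x$, so its weight is trivial on $B_x$. Conversely let $\chi$ be trivial on $B_x$, and let $W \subseteq X$ be the largest open subspace over which the stabilizer $\mathcal{S}$ is flat. By flatness $\chi$ is trivial on $\mathcal{S}$. Hence it induces a cocycle $W \times_{W/B} W \to \GG_m$, which defines a line bundle on $W/B$. A non-zero rational section of this line bundle or of its inverse is an eigenfunction of weight $\chi$.
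\end{proof}

Thus a general point $x \in X(\Omega)$ of a $G$-variety yields an exact sequence
\begin{equation}\label{EqStab}
1 \to U_x \to B_x \to A(X)_\Omega \to 1.
\end{equation}

\begin{proposition}[Knop]\label{Knop}
Let $V$ be the unipotent radical of $P(X)$. For all geometric points $x$ of a dense $B$-stable open subspace of $X$, the group $V_x$ is finite and $Ux = Vx$. In particular, for general $x$,
\begin{equation}\label{EqDim}
\dim U_x = \dim P(X)/B, \qquad \dim B_x = \dim P(X)/B + \dim T - \rk(X).
\end{equation}
\end{proposition}

\begin{proof}
We use \cite[Satz~2.10]{KnBew} in the form of \cite[Theorem~4.1]{KR1}, which says the following. Let $X$ be quasi-affine, let $P$ be the parabolic subgroup given by the simple coroots orthogonal to $\Lambda(X)$, and let $P_0 \subseteq P$ be the common kernel of $\Lambda(X)$. Then for $x$ in a dense open subset one has $P_x R_u(P) = P_0$ on points, and $P_x \cap R_u(P)$ is finite. Note that $U \subseteq P_0$.

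In general we shrink $X$ and may assume, by Sumihiro's theorem, that it is a smooth $G$-stable subscheme of the projective space of a representation. Let $\hat X$ be the punctured cone over $X$, a quasi-affine $(G \times \GG_m)$-variety. The weights of its regular eigenfunctions generate $\Lambda(\hat X)$. The cone over a $B$-stable prime divisor of $X$ is a component of the zero set of such a function. This zero set is $P_\alpha$-stable if and only if the weight is orthogonal to $\alpha^\vee$. Hence the parabolic subgroup attached to $\hat X$ is $P(X) \times \GG_m$. Finally, a point of $\hat X$ and its image in $X$ have the same stabilizer in $V$, since unipotent groups have no non-trivial characters.
\end{proof}

\begin{remark}
The three invariants are unchanged by an algebraically closed extension of the base field. For $c$ and $\Lambda$ this follows from \eqref{EqC} and \eqref{EqStab}. The group $P(X)$ can only shrink, and its dimension is preserved by \eqref{EqDim}.
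\end{remark}

%------------------------------------------------------------------

\section{Closedness of sphericity}

We use noetherian approximation as in \cite[\S3]{We}. A finitely presented $G$-space over an affine scheme comes from a $\ZZ$-algebra of finite type. The model can be chosen to inherit flatness, separatedness, and geometric irreducibility, integrality or normality of the fibers (see \cite{Ro} for the constructibility of these properties of the fibers).

\begin{lemma}\label{Constructible}
Let $S$ be affine and let $X$ be a $G$-space of finite presentation over $S$ with geometrically irreducible fibers. Then $S$ has a finite partition into constructible subsets on which $c(X_{\sbar})$, $\Lambda(X_{\sbar})$ and $P(X_{\sbar})$ are constant.
\end{lemma}

\begin{proof}
We may assume that $S$ is noetherian. By noetherian induction it suffices to treat an integral $S$, with generic point $\eta$, and to prove constancy on a dense open subset. By Chevalley's theorem we may replace $S$ by an integral scheme that is dominant and of finite type over it. After such a base change the generic fiber of $X_{\rm red}$ is geometrically integral. Passing to the smooth locus of $X_{\rm red}$ and shrinking $S$, we may assume that $X$ is smooth over $S$.

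Over a dense open subspace $W \subseteq X$ the stabilizer in $B$ has constant fiber dimension and maps faithfully flatly onto $A(X_{\bar\eta})_W$. After shrinking $S$, the subspace $W$ meets every fiber. Then $c$, $\Lambda$ and $\dim P$ are constant by \eqref{EqC}, \eqref{EqStab} and \eqref{EqDim}.

For $\alpha \notin I(X_{\bar\eta})$ there is a closed $B$-stable $E \subsetneq X$ with $P_\alpha E = X$. After shrinking $S$ it contains no fiber. Thus $P(X_{\sbar}) \subseteq P(X_{\bar\eta})$, and equality follows by dimension.
\end{proof}

A constructible set that is stable under generization is open. Hence each of these invariants, and also $\Lambda_{\QQ}$, is locally constant as soon as it is preserved by specializations.

\begin{proposition}\label{TraitComplexity}
Let $X$ be a flat $G$-space of finite type over $R$ with geometrically irreducible generic fiber. For every irreducible component $Y$ of $X_k$ one has
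\[
P(Y) = P(X_{\Kbar}), \qquad \Lambda(Y)_{\QQ} = \Lambda(X_{\Kbar})_{\QQ}, \qquad c(Y) = c(X_{\Kbar}).
\]
\end{proposition}

\begin{proof}
After a finite extension of $R$ and passage to $X_{\rm red}$ we may assume that $X$ is integral and that $X_K$ is geometrically integral. Then $Y$ is $G$-stable, it has codimension one in $X$, and $\dim Y = \dim X_K$. Let $x$ and $y$ be geometric generic points of $X$ and $Y$. The dimension of stabilizers is upper semicontinuous, so
\begin{equation}\label{EqSemi}
\dim U_y \geq \dim U_x, \qquad \dim B_y \geq \dim B_x.
\end{equation}

\step{i}
Let $\alpha \notin I(X_{\Kbar})$. Choose a closed $B$-stable $E_K \subsetneq X_K$ with $P_\alpha E_K = X_K$, and let $E$ be its closure in $X$. Then $E$ does not contain $Y$, as $Y$ has codimension one. The set $P_\alpha E$ is closed and dense, so it equals $X$. Hence $P_\alpha(E \cap Y) = Y$ and $\alpha \notin I(Y)$. This shows $P(Y) \subseteq P(X_{\Kbar})$. By \eqref{EqDim} and the first inequality in \eqref{EqSemi} these groups are equal. The second inequality now reads $\rk(Y) \leq \rk(X_{\Kbar})$.

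\step{ii}
The normalization $\tilde X \to X$ is finite, and the action of the smooth group $G$ lifts to it. Let $\tilde Y \subseteq \tilde X$ be a prime divisor above $Y$, with valuation $v$. If $f$ is an eigenfunction on $X_K$ of weight $\chi$, then $f^{v(\pi)}\pi^{-v(f)}$ restricts to an eigenfunction on $\tilde Y$. Its norm is an eigenfunction on $Y$ whose weight is a positive multiple of $\chi$. By Lemma~\ref{Weights} we get $\Lambda(X_{\Kbar})_{\QQ} \subseteq \Lambda(Y)_{\QQ}$, and by (i) this is an equality. The complexities then agree by \eqref{EqC} and \eqref{EqDim}.
\end{proof}

\begin{theorem}\label{ThmComplexity}
Let $X$ be a $G$-space that is universally open and of finite presentation over a scheme $S$, with geometrically irreducible fibers. Then $c(X_{\sbar})$, $P(X_{\sbar})$ and $\Lambda(X_{\sbar})_{\QQ}$ are locally constant on $S$.
\end{theorem}

\begin{proof}
We may assume that $S$ is affine. If $X$ is flat, we may assume that $S$ is noetherian, and Lemma~\ref{Constructible} and Proposition~\ref{TraitComplexity} apply.

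In general it suffices by Lemma~\ref{Constructible} to treat one specialization. So let $S$ be the spectrum of a valuation ring. The schematic closure $X'$ of the generic fiber is $G$-stable, flat and of finite type over $S$. Over a valuation ring this implies finite presentation (\cite[Tag~053E]{St}). As $X \to S$ is open, the generic fiber is dense in $X$. Hence $X$ and $X'$ have the same reduced geometric fibers, and the flat case applies to $X'$.
\end{proof}

\begin{corollary}\label{CorSpherical}
Let $X$ be flat, separated and of finite presentation over $S$, with geometrically normal and integral fibers. Then the open subscheme of $S$ that represents the condition ``$X$ is spherical'' (\cite[\S3]{We}) is closed. In particular, if $S$ is connected and one geometric fiber is spherical, then $X$ is a spherical $G$-space.
\end{corollary}

\begin{proof}
This subscheme is the locus where $c(X_{\sbar}) = 0$.
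\end{proof}

\begin{corollary}\label{CorSubgroup}
Let $H \to G_S$ be a monomorphism of finitely presented group schemes over $S$ such that $\dim H_s$ is locally constant. Then $c(G_{\sbar}/H_{\sbar})$ is locally constant.
\end{corollary}

\begin{proof}
We may assume that $\dim H_s$ is constant and then that $S$ is noetherian. The function in question is constructible by Lemma~\ref{Constructible}, applied to $G/H$ over strata on which $H$ is flat. So let $S = \Spec R$, and let $H' \subseteq H$ be the schematic closure of $H_K$. Theorem~\ref{ThmComplexity} applies to the flat algebraic space $G/H'$. As $\dim H'_k = \dim H_k$, the morphism $G_k/H'_k \to G_k/H_k$ is finite, and so both spaces have the same complexity.
\end{proof}

%------------------------------------------------------------------

\section{Divisors on the flag scheme}

Let $\Fcal = B\backslash G$ be the flag scheme over $\ZZ$, with its right $G$-action, its base point $o$ and its big cell $oU^-$. For $\beta \in \Phi^+$ let $C_\beta \cong \mathbb{P}^1$ be the orbit of $o$ under the subgroup of semisimple rank one attached to $\beta$. Then
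\[
C_\beta \setminus \{os_\beta\} = oU_{-\beta}, \qquad C_\beta \setminus \{o\} = os_\beta U_\beta.
\]
We write $\deg_\beta L$ for the degree of a line bundle $L$ on $C_\beta$.

We recall some standard facts (\cite[Part~II]{Ja}). Every line bundle on the flag scheme over a local ring comes from a line bundle $L$ on $\Fcal$. Suppose that $L$ has non-zero sections on some fiber. Then $H^0(\Fcal,L)$ is free and its formation commutes with base change. Hence the relative effective divisors of class $L$ form a projective space $|L|$ with a right $G$-action. There is a section that generates $L$ on the big cell and whose divisor $Z_L \in |L|(\ZZ)$ is $B^-$-stable.

\begin{lemma}\label{Contract}
\begin{enumerate}
\item Let $O$ be a local ring, let $D \in |L|(O)$ be disjoint from $o$, and let $\rho$ be strictly dominant. Then $a \mapsto D\rho(a)^{-1}$ extends to a morphism $\Aff^1_O \to |L|$ with value $Z_L$ at $a = 0$.
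\item Over an algebraically closed field let $q$ be a power of the characteristic exponent. If the subgroup $\{y^q = 0\}$ of $U_\beta$ stabilizes $Z_L$, then $q$ divides $\deg_\beta L$. If $U_\beta$ stabilizes $Z_L$, then $\deg_\beta L = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Division by the section defining $Z_L$ identifies $H^0(\Fcal_O,L)$ with a module of polynomial functions on $U^-_O$ that is graded by the weights of $T$. The divisor $D$ is given by a polynomial $\varphi$ with $\varphi(1) = 1$. Then $D\rho(a)^{-1}$ is given by $v \mapsto \varphi(\rho(a)^{-1}v\rho(a))$. This is a polynomial in $a$ with constant term $1$, which proves (1).

Let $w$ be the coordinate on $os_\beta U_\beta$ and let $m = \deg_\beta L$. As $Z_L$ does not meet the big cell, $Z_L \cap C_\beta$ is given by $w^m = 0$. The group $U_\beta$ acts on $w$ by translation. If $\{y^q = 0\}$ stabilizes this divisor, then $(w+y)^m \equiv w^m$ modulo $y^q$, which forces $q \mid m$. If $U_\beta$ stabilizes it, then $m = 0$.
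\end{proof}

Now let $X$ be a smooth $G$-space over a field or over $R$ and let $E \subset X$ be a $B$-stable effective Cartier divisor. Let $y$ be a point of $X \setminus E$ with values in a local ring $O$. The inverse image of $E$ under $G_O \to X$, $g \mapsto gy$, is locally principal and does not meet the unit section. Since the fibers of $G$ are integral, it is a relative effective divisor. It descends to a relative effective divisor
\[
D_y \subset \Fcal_O
\]
that is disjoint from $o$. We have $D_{gy} = D_y g^{-1}$ whenever $gy$ is also a point of $X \setminus E$. In particular the stabilizer of $y$ stabilizes $D_y$.

The following is a relative form of the properness statement in \cite[Satz~2.10]{KnBew}. Let $X$ be smooth over $R$ with geometrically irreducible fibers and let $V$ be the unipotent radical of $P = P(X_{\Kbar})$. Taking closures of divisors in $X_K$ we find a reduced $B$-stable divisor $E \subset X$ such that
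\begin{equation}\label{EqE}
X_k \not\subseteq E, \qquad P_\alpha E = X \quad\text{for all } \alpha \in \Delta \setminus I(X_{\Kbar}).
\end{equation}

\begin{lemma}\label{Proper}
Let $O$ be an $R$-algebra that is a complete discrete valuation ring, with field of fractions $F$. Let $y,y' \in (X \setminus E)(O)$ and $u \in V(F)$ satisfy $uy = y'$ in $X(F)$. Then $u \in V(O)$.
\end{lemma}

\begin{proof}
The divisors $D_y$ and $D_{y'}$ lie in the same linear system $|L|$. Let $\alpha \notin I(X_{\Kbar})$. By \eqref{EqE} the divisor $D_y$ meets $C_\alpha = B\backslash P_\alpha$, and it does not contain $o$. Hence $\deg_\alpha L > 0$.

Over an algebraically closed field the reduced stabilizer of $Z_L$ is a parabolic subgroup containing $B^-$. By Lemma~\ref{Contract}~(2) it contains no $U_\alpha$ with $\alpha \notin I(X_{\Kbar})$. So it lies in the parabolic subgroup opposite to $P$, and it meets $V$ trivially.

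Suppose that $u \notin V(O)$ and let $\rho$ be strictly dominant. Conjugation by $\rho(a)$ multiplies the root coordinates of $u$ by positive powers of $a$. After a finite extension of $O$ we therefore find $a \neq 0$ in the maximal ideal such that $u' = \rho(a)u\rho(a)^{-1}$ lies in $V(O)$ and has non-trivial reduction. In $|L|(F) = |L|(O)$ we have
\[
D_{y'}\rho(a)^{-1}u' = D_y\rho(a)^{-1}.
\]
By Lemma~\ref{Contract}~(1) the reduction of $u'$ stabilizes $Z_L$. This is a contradiction.
\end{proof}

%------------------------------------------------------------------

\section{Generic stabilizers}

In this section all groups are defined over an algebraically closed field $\Omega$ of characteristic exponent $p$. A proper $T$-stable closed subgroup scheme of $U_\beta$ has the form $\{y^q = 0\}$ for a power $q$ of $p$.

\begin{lemma}\label{TStable}
Let $H_2 \subseteq H_1 \subseteq U$ be closed subgroup schemes normalized by $T$, with $H_2$ normal in $H_1$. Then $H_1/H_2$ has a $T$-stable subnormal series whose factors are the groups $(H_1 \cap U_\beta)/(H_2 \cap U_\beta)$ for $\beta \in \Phi^+$.
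\end{lemma}

\begin{proof}
Choose a rational linear form $\ell$ such that the slopes $\ell(\beta)/\hgt(\beta)$ of the positive roots are pairwise distinct, and order $\Phi^+$ by slope. For each $\beta$ there is a cocharacter $\nu$ with $\langle\beta,\nu\rangle = 0$ that is positive on the later and negative on the earlier positive roots. Hence the root subgroups for the roots $\geq \beta$ form a group $U_{\geq\beta} = U_{>\beta} \rtimes U_\beta$. The projection onto $U_\beta$ is the limit of conjugation by $\nu(a)$ for $a \to 0$. So it maps every $T$-stable closed subscheme of $U_{\geq\beta}$ into itself. Therefore
\[
H_i \cap U_{\geq\beta} = (H_i \cap U_{>\beta}) \rtimes (H_i \cap U_\beta),
\]
and the groups $(H_1 \cap U_{\geq\beta})/(H_2 \cap U_{\geq\beta})$ form the required series.
\end{proof}

The next result is the key point of the paper.

\begin{proposition}\label{Key}
Let $X$ be a $G$-variety and let $x \in X(\Omega)$ be a general point that is fixed by $A = A(X)$. Let $H_2 \subseteq H_1 \subseteq U_x$ be closed subgroup schemes normalized by $A$. Suppose that $H_2$ is normal in $H_1$ and that $A$ acts trivially on $H_1/H_2$.
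\begin{enumerate}
\item If $p \neq 2$, then $H_1 = H_2$.
\item If $p = 2$, then $H_1/H_2$ is finite of order $2^j$, and $\Lambda(X)_{\QQ}$ contains $j$ pairwise orthogonal roots.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is smooth.

\step{i}
We first degenerate to $T$-stable groups. For a closed subgroup scheme $H \subseteq U$ and a strictly dominant $\rho$, let $H^\rho$ be the special fiber of the schematic closure of $\rho(a)H\rho(a)^{-1}$ in $U_{\Omega[[a]]}$. It has the same dimension as $H$. It is normalized by $\rho(\GG_m)$, as one sees by rescaling $a$. It is also normalized by every subgroup scheme of $T$ that normalizes $H$.

By the facts recalled in the appendix, $H_2^\rho$ is normal in $H_1^\rho$, and commutators of $A$ with $H_1^\rho$ lie in $H_2^\rho$. For $h \in H_1(\Omega)$ the element $\rho(a)h\rho(a)^{-1}$ lies in $U(\Omega[[a]])$. So if $H_1/H_2$ is finite, then $H_1^\rho/H_2^\rho$ has the same order by Lemma~\ref{Order}.

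Apply this construction successively for finitely many strictly dominant cocharacters whose images generate $T$. We obtain $T$-stable groups $H_2' \subseteq H_1'$ such that $A$ acts trivially on $H_1'/H_2'$. This quotient has the same dimension as $H_1/H_2$, and the same order if it is finite.

\step{ii}
Let $n_\beta$ be the order of $H_1' \cap U_\beta$, a power of $p$ or $\infty$. We claim that
\begin{equation}\label{EqDiv}
n_\beta \text{ divides } \langle\chi,\beta^\vee\rangle \qquad\text{for all } \chi \in \Lambda(X),\ \beta \in \Phi^+,
\end{equation}
where $\infty$ divides only $0$.

Let $f$ be an eigenfunction of weight $\chi$ and let $E_+$ and $E_-$ be its divisors of zeros and poles. They are $B$-stable and do not contain $x$. Let $D_\pm \in |L_\pm|$ be the divisors on $\Fcal_\Omega$ attached to $E_\pm$ and $x$. The function $g \mapsto f(gx)$ is a rational section of the line bundle attached to $\chi$, and its divisor is $D_+ - D_-$. Hence
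\[
\deg_\beta L_+ - \deg_\beta L_- = \langle\chi,\beta^\vee\rangle.
\]
As $H_1$ fixes $x$, it stabilizes $D_\pm$. So $\rho(a)H_1\rho(a)^{-1}$ stabilizes $D_\pm\rho(a)^{-1}$, and $H_1^\rho$ stabilizes $Z_{L_\pm}$ by Lemma~\ref{Contract}~(1). The divisors $Z_{L_\pm}$ are $T$-stable, so the further degenerations stabilize them as well. Now \eqref{EqDiv} follows from Lemma~\ref{Contract}~(2).

\step{iii}
Let $\Gamma$ be the set of $\beta \in \Phi^+$ with $H_1' \cap U_\beta \neq H_2' \cap U_\beta$. For $\beta \in \Gamma$ write $H_2' \cap U_\beta = \{y^{q_\beta} = 0\}$, so that $q_\beta < n_\beta$. Then $y^{q_\beta}$ is a non-zero function on $(H_1' \cap U_\beta)/(H_2' \cap U_\beta)$, and $A$ acts trivially on this group. Hence the character $q_\beta\beta$ is trivial on $A$, that is,
\[
q_\beta\beta \in \Lambda(X).
\]
By \eqref{EqDiv}, $n_\beta$ divides $2q_\beta$. This is possible only if $p = 2$ and $n_\beta = 2q_\beta$. So $\Gamma$ is empty if $p \neq 2$. In all cases Lemma~\ref{TStable} shows that $H_1'/H_2'$, and hence $H_1/H_2$, has order $2^{\#\Gamma}$.

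We have seen that $\Gamma \subseteq \Lambda(X)_{\QQ}$. For distinct $\beta,\delta \in \Gamma$, \eqref{EqDiv} gives
\[
2q_\beta \mid q_\delta\langle\delta,\beta^\vee\rangle, \qquad 2q_\delta \mid q_\beta\langle\beta,\delta^\vee\rangle.
\]
Thus $4$ divides $\langle\delta,\beta^\vee\rangle\langle\beta,\delta^\vee\rangle \in \{0,1,2,3\}$, and $\beta$ is orthogonal to $\delta$.
\end{proof}

\begin{remark}\label{Split}
Every general point $x \in X(\Omega)$ is $U(\Omega)$-conjugate to a point fixed by $A(X)$. Indeed, over an algebraically closed field the extension \eqref{EqStab} of a diagonalizable group by a unipotent group splits (\cite[Exp.~XVII, Th\'eor\`eme~5.1.1]{SGA3}). A section $A(X) \to B_x \subseteq B$ differs from the inclusion into $T$ by a cocycle with values in $U$. This cocycle is a coboundary, because $U$ is filtered by representations of the linearly reductive group $A(X)$.
\end{remark}

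\begin{corollary}\label{NoHom}
If $p \neq 2$ and $x$ is a general point of a $G$-variety, then $\Hom(B_x,\GG_a) = 0$.
\end{corollary}

\begin{proof}
We may assume that $B_x = A \ltimes U_x$. A homomorphism $\psi\colon B_x \to \GG_a$ is trivial on $A$. Apply Proposition~\ref{Key} to $H_1 = U_x$ and $H_2 = U_x \cap \ker(\psi)$.
\end{proof}

%------------------------------------------------------------------

\section{Weight lattices in families}

\begin{theorem}\label{ThmLattice}
Let $X$ be a $G$-space that is flat, separated and of finite presentation over a scheme $S$, with geometrically integral fibers. Let $s \in S$ be a specialization of $t \in S$. Then $\Lambda(X_{\tbar}) \subseteq \Lambda(X_{\sbar})$, and the following holds.
\begin{enumerate}
\item If $\kappa(s)$ has characteristic $\neq 2$, the lattices are equal.
\item If $\kappa(s)$ has characteristic $2$, the index is $2^j$, and $\Lambda(X_{\sbar})_{\QQ}$ contains $j$ pairwise orthogonal roots. In particular $j \leq \rk(X_{\sbar})$.
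\end{enumerate}
The weight lattice is locally constant on $S[1/2]$. It is locally constant on $S$ if the spaces $\Lambda(X_{\sbar})_{\QQ}$ contain no root.
\end{theorem}

\begin{proof}
The last two assertions follow from the others by Lemma~\ref{Constructible}. For the others we may assume that $S$ is noetherian and then that $S = \Spec R$.

We replace $X$ by its smooth locus. A separated noetherian algebraic space is a scheme near every point of codimension $\leq 1$ (\cite[Tag~0ADD]{St}). The largest open subscheme of $X$ is stable under $G(R)$, which is dense in both fibers of $G$, so it is $G$-stable. Hence we may assume that $X$ is a smooth scheme. Let $\xi$ be the generic point of $X_k$. Then $\Ocal_{X,\xi}$ is a discrete valuation ring with uniformizer $\pi$.

\step{i}
An eigenfunction on $X_K$ becomes a unit at $\xi$ after multiplication by a power of $\pi$. It then restricts to an eigenfunction on $X_k$ of the same weight. So $\Lambda' := \Lambda(X_{\Kbar})$ is contained in $\Lambda := \Lambda(X_k)$ by Lemma~\ref{Weights}. The index is finite by Proposition~\ref{TraitComplexity}. Set
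\[
A := A(X_k) \subseteq A' := A(X_{\Kbar}).
\]
Then $A'/A$ is a finite diagonalizable group of order $[\Lambda:\Lambda']$.

\step{ii}
We construct a point fixed by $A$ that is general in both fibers. As $A$ is diagonalizable, the fixed point scheme $X^A$ is smooth over $R$ (\cite[Proposition~A.8.10]{CGP}). By Remark~\ref{Split} there is an irreducible component $Z$ of $X_k^A$ such that $U_k \times Z \to X_k$ is dominant.

Let $\zeta$ be the generic point of $U_k \times Z$. The action morphism $U \times X^A \to X$ induces a local homomorphism $\Ocal_{X,\xi} \to \Ocal_{U \times X^A,\zeta}$. Both rings are discrete valuation rings with uniformizer $\pi$, so this homomorphism is injective. Hence the component of $U \times X^A$ through $\zeta$ dominates $X$.

Let $O$ be a complete discrete valuation ring that dominates the local ring of $X^A$ at the generic point of $Z$ and has an algebraically closed residue field $\Omega$. Let $F$ be its field of fractions. We obtain a point $x \in X(O)$ that is fixed by $A$, such that $x_\Omega$ is general in $X_k$ and $x_{\Fbar}$ is general in $X_{\Kbar}$.

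\step{iii}
By \eqref{EqStab} there is a faithfully flat homomorphism $B_{x_F} \to (A'/A)_F$. Let $\Hcal_1$ and $\Hcal_2$ be the schematic closures in $B_O$ of $B_{x_F}$ and of the kernel of this homomorphism. We claim that every point of $(A'/A)(\Fbar)$ lifts to an integral point of $\Hcal_1$.

Such a point is the image of an element $\tau \in A'(\Fbar)$ of finite order, and $\tau$ is integral. Choose $u \in U(\Fbar)$ with $u\tau x = x$. The point $\tau x_{\Fbar}$ is general, so by Proposition~\ref{Knop} we may take $u \in V(\Fbar)$. Let $E$ be as in \eqref{EqE}. Since $x_\Omega$ is general, $x$ and $\tau x$ are integral points of $X \setminus E$. By Lemma~\ref{Proper}, applied over a finite extension of $O$, the element $u$ is integral. Thus $u\tau$ is the required lift.

By Lemma~\ref{Order} the group $\Hcal_{1,\Omega}/\Hcal_{2,\Omega}$ has order $[\Lambda:\Lambda']$. It is commutative, because commutators of $\Hcal_1$ lie in $\Hcal_2$.

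\step{iv}
As $X$ is separated, $\Hcal_1$ fixes $x$. As $A$ is flat, $A_O \subseteq \Hcal_2$. Therefore
\[
A_\Omega \subseteq \Hcal_{2,\Omega} \subseteq \Hcal_{1,\Omega} \subseteq B_{x_\Omega} = A_\Omega \ltimes U_{x_\Omega}.
\]
So $\Hcal_{i,\Omega} = A_\Omega \ltimes H_i$ with $H_i \subseteq U_{x_\Omega}$, and $H_1/H_2 = \Hcal_{1,\Omega}/\Hcal_{2,\Omega}$. The group $A$ acts trivially on this quotient. Proposition~\ref{Key} now gives (1) and (2).
\end{proof}

%------------------------------------------------------------------

\section{Lifting of eigenfunctions}

For regular eigenfunctions on affine schemes, \cite[\S3]{KR1} shows that some power lifts. For rational eigenfunctions no power is needed away from $2$.

\begin{theorem}\label{ThmLift}
Suppose that $k$ has characteristic $\neq 2$. Let $X$ be a flat separated $G$-space of finite type over $R$ with geometrically integral fibers. Then every eigenfunction on $X_k$ is the restriction of an eigenfunction on $X_K$ that is a unit at the generic point $\xi$ of $X_k$.
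\end{theorem}

\begin{proof}
As before we may assume that $X$ is a smooth scheme. By Proposition~\ref{TraitComplexity} and Theorem~\ref{ThmLattice} both fibers have the same $\Lambda$, $A$ and $V$. Choose eigenfunctions $f_1,\dots,f_r$ on $X_K$ that are units at $\xi$ and whose weights form a basis of $\Lambda$. Dividing by a monomial in the $f_i$, we see that it suffices to lift $B$-invariant rational functions.

\step{i}
We first lift invariants to every finite order. Let $W \subseteq X_k$ be a dense $B$-stable open subscheme with flat stabilizer such that $Y = W/B$ is an affine scheme. Let $W_n$ be the corresponding open subscheme of $X \otimes R/\pi^{n+1}$. The obstruction to lifting an invariant function from $W_n$ to $W_{n+1}$ lies in $H^1([W/B],\Ocal)$.

Let $\Omega$ be an algebraic closure of $k(Y)$. The fiber of the gerbe $[W/B] \to Y$ over $\Omega$ is the classifying stack of $B_x$ for a general point $x$. By flat base change and Corollary~\ref{NoHom},
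\[
H^1([W/B],\Ocal) \otimes_{\Ocal(Y)} \Omega = \Hom(B_x,\GG_a) = 0.
\]
So each obstruction vanishes after shrinking $Y$.

\step{ii}
We show that the stabilizer is flat over $\Ocal_{X,\xi}$. Fix $n$. After shrinking $Y$ there is an \'etale morphism $Y \to \Aff^c_k$, and by (i) we may lift $W \to \Aff^c_k$ to a $B$-invariant morphism $W_n \to \Aff^c$ over $R/\pi^{n+1}$. Consider
\[
B \times W_n \to W_n \times_{\Aff^c} W_n, \qquad (b,w) \mapsto (bw,w).
\]
Its source is flat over $R/\pi^{n+1}$. Its reduction is the flat morphism $B \times W \to W \times_Y W$ followed by an open immersion. Hence it is flat by the fiber criterion. Restricting to the diagonal, we see that the stabilizer is flat over $W_n$. Thus the stabilizer over $\Ocal_{X,\xi}$ is flat modulo all powers of $\pi$, and so it is flat.

\step{iii}
By (ii) there is a $B$-stable open neighborhood $X^\circ$ of $\xi$ with flat stabilizer. We remove from it the closures of suitable proper closed $B$-stable subsets of the two fibers. Then we may assume that $X^\circ$ is disjoint from a divisor $E$ as in \eqref{EqE} and that the $f_i$ are units on $X^\circ$. We may also assume that $Uy = Vy$ and that $B_y$ maps onto $A$, for all geometric points $y$ of $X^\circ$.

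We show by the valuative criterion that the algebraic space $X^\circ/B$ is separated. Let $O$ be a complete discrete valuation ring over $R$ with field of fractions $F$, which we may extend freely. Let $y,y' \in X^\circ(O)$ and suppose that $y' = u\tau y$ with $u \in U(F)$ and $\tau \in T(F)$. Evaluating the $f_i$ shows that the image of $\tau$ in $T/A$ is integral. After multiplying $u\tau$ on the right by an element of $B_y(F)$ we may assume that $\tau \in T(O)$. Then we may take $u \in V(F)$, and $u \in V(O)$ by Lemma~\ref{Proper}. So $y$ and $y'$ have the same image in $(X^\circ/B)(O)$.

Being separated, $X^\circ/B$ is a scheme near the generic point of its special fiber. The residue field at this point is $k(X_k)^B$. Any element of it lifts to the local ring, and hence to a $B$-invariant element of $\Ocal_{X,\xi}$.
\end{proof}

For spherical spaces we can allow any base. Let $X$ be a spherical $G$-space over $S$, that is, a flat separated $G$-space of finite presentation whose geometric fibers are spherical varieties. By \cite[\S3]{We} the open $B$-orbits of the fibers form an open subspace $X_B \subseteq X$.

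\begin{theorem}\label{ThmTorsor}
Let $2$ be invertible on $S$ and let $\Lambda$ be the locally constant weight lattice of $X$. Then $U\backslash X_B$ is a torsor under the quotient torus of $T$ with character group $\Lambda$. In particular, Zariski locally on $S$, every $\chi \in \Lambda$ is the weight of an invertible eigenfunction on $X_B$.
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ is constant. Let $A \subseteq T$ be its common kernel. The first assertion is fppf local, so we may assume that $X_B$ has a section $x$. By approximation we may assume that $S$ is noetherian. By the fiber criterion the orbit morphism $B_S \to X_B$ is faithfully flat. Hence $H = B_x$ is flat over $S$ and $X_B = B_S/H$.

Let $\chi \in \Lambda$ and $s \in S$, and let $\mathfrak{m}$ be the maximal ideal of $\Ocal_{S,s}$. By Lemma~\ref{Weights}, $\chi$ is trivial on $H_s$. Suppose that it is trivial on $H$ modulo $\mathfrak{m}^n$. As $H$ is flat, $\chi - 1$ modulo $\mathfrak{m}^{n+1}$ is a homomorphism from $H_s$ to the vector group $\mathfrak{m}^n/\mathfrak{m}^{n+1}$. It vanishes by Corollary~\ref{NoHom}. By induction and Krull's intersection theorem, $\chi = 1$ near every point of $H_s$.

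Since $s$ was arbitrary, $H \to T_S$ factors through $A_S$. The homomorphism $H \to A_S$ is faithfully flat on fibers by \eqref{EqStab}, and hence it is faithfully flat. Thus $U\backslash B_S/H = (T/A)_S$. For the last assertion note that torsors under split tori are Zariski locally trivial.
\end{proof}

%------------------------------------------------------------------

\section{Examples}

\begin{example}\label{ExSharp}
Let $G = \PGL_2$ with simple root $\alpha$, and let $B$ be the group of maps $z \mapsto az + b$. Let $X$ be the scheme of \'etale divisors of degree $2$ on $\mathbb{P}^1_{\ZZ}$, the complement of the discriminant in $\mathbb{P}^2_{\ZZ}$. It is a smooth affine spherical space over $\ZZ$. The divisor $z^2 - z = 0$ lies in the open $B$-orbit of every fiber. Its stabilizer in $B$ is the constant group consisting of $z \mapsto z$ and $z \mapsto 1 - z$. The image of this group in $T$ is $\mu_2$ in characteristic $\neq 2$ and is trivial in characteristic $2$. So the weight lattice is $2\ZZ\alpha$ in the first case and $\ZZ\alpha$ in the second.

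The $\PGL_2^r$-space $X^r$ has rank $r$, and its weight lattice jumps at $2$ by the index $2^r$. Hence Theorem~\ref{ThmLattice}~(2) is optimal, and Theorems~\ref{ThmLift} and~\ref{ThmTorsor} fail at $2$.
\end{example}

\begin{example}
Jumps also occur in equal characteristic $2$. Let $R = k[[\pi]]$ and $G = \PGL_2$. Let $e,f,h$ be the classes of the matrix units $E_{12},E_{21},E_{11}$ in the Lie algebra. The span of $f$ and $e + \pi h$ is a restricted subalgebra. Let $H \subset G_R$ be the corresponding finite flat subgroup of height one.

In both fibers a generic Borel subalgebra meets the Lie algebra of $H$ in a line. This line lies in the $G$-stable plane $\langle e,f\rangle$ of nilpotent elements in the special fiber, but not in the generic fiber. So the generic stabilizer of $B$ on $G/H$ is $\mu_2$ over $\Kbar$ and $\alpha_2$ over $k$. Again the lattice jumps from $2\ZZ\alpha$ to $\ZZ\alpha$.
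\end{example}

\begin{example}
The following hypotheses cannot be omitted.
\begin{enumerate}
\item \emph{Openness in Theorem~\ref{ThmComplexity}.} For the trivial action on $\Spec R[y]/(\pi y)$ the complexity jumps from $0$ to $1$.
\item \emph{Reductivity.} Let $b \in \GG_a$ act on $\Aff^1_R$ by $z \mapsto z + \pi b$. Only the generic fiber has a dense orbit.
\item \emph{Reduced fibers in Theorem~\ref{ThmLattice}.} Let $\GG_m$ act on $\Spec R[y,z^{\pm1}]/(y^nz - \pi)$ with weights $1$ and $-n$. The generic lattice is $\ZZ$ and the special lattice is $n\ZZ$.
\item \emph{Separatedness in Theorem~\ref{ThmLattice}.} Let $n$ be invertible in $R$. Let $H \subseteq \mu_{n,R}$ be the open subgroup with generic fiber $\mu_n$ and trivial special fiber. For $\GG_m/H$ the generic lattice is $n\ZZ$ and the special lattice is $\ZZ$.
\end{enumerate}
\end{example}

\begin{remark}
Unlike $\Lambda$ and $P$, the valuation cone is not locally constant, even in characteristic $0$. The $(\SL_2 \times \SL_2)$-space $\{ad - bc = \pi\}$ is spherical over $R$. Its special fiber is horospherical and its generic fiber is not.
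\end{remark}

%------------------------------------------------------------------

\appendix

\section{Reminder on schematic closures}

Let $O$ be a complete discrete valuation ring with field of fractions $F$ and let $\mathcal{G}$ be a flat affine group scheme of finite type over $O$. An $\Fbar$-point is called \emph{integral} if it comes from a point with values in the integral closure of $O$ in $\Fbar$.

The schematic closure $\Hcal$ of a closed subgroup scheme $H \subseteq \mathcal{G}_F$ is a flat closed subgroup scheme, and its two fibers have the same dimension. A point of $H(\Fbar)$ is integral in $\Hcal$ if and only if it is integral in $\mathcal{G}$.

A morphism from a flat $O$-scheme factors through a closed subscheme as soon as it does so over $F$. Hence inclusions, the property that one flat subgroup normalizes another, and the property that commutators lie in a given subgroup all pass to closures. Likewise, let $\mathcal{G}$ act on a separated $O$-space. If $H$ fixes the generic fiber of a section, then $\Hcal$ fixes the section.

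\begin{lemma}\label{Order}
Let $\Hcal_2 \subseteq \Hcal_1$ be flat closed subgroup schemes of $\mathcal{G}$, with $\Hcal_2$ normal in $\Hcal_1$. Suppose that $Q = \Hcal_{1,F}/\Hcal_{2,F}$ is finite and that every point of $Q(\Fbar)$ lifts to an integral point of $\Hcal_1$. Then the quotient of the special fibers is finite of the same order as $Q$.
\end{lemma}

\begin{proof}
The quotient $\mathcal{Q} = \Hcal_1/\Hcal_2$ is a flat separated algebraic space of finite type over $O$, and its formation commutes with base change (see \cite[Appendix]{We}). It is flat with finite generic fiber, so it is quasi-finite and hence a scheme. As $O$ is henselian, $\mathcal{Q}$ is the disjoint union of a finite $O$-scheme and a scheme with empty special fiber. The second part is empty, because all $\Fbar$-points of $\mathcal{Q}$ are integral. So $\mathcal{Q}$ is finite and flat.
\end{proof}

%==================================================================

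\end{document}
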